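# Short proofs of uniform compactness and uniform exponential decay for gradient flow lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stalljohann proved that, under two hypotheses, a space of abstract gradient flow lines with a uniform energy bound below the spectral gap is compact in the uniform topology. To verify the second hypothesis in Floer theory, he proved a uniform exponential decay estimate for Floer half-cylinders. We give short, self-contained proofs of both theorems, using only metric space arguments and calculus. The decay estimate is obtained under weaker hypotheses. In particular, the orbits need not have minimal period one.

## 1. Statements and previous work

### 1.1 The compactness theorem

We use the setting of [St]. Let $(M,\rho)$ be a metric space and let $f,G\colon M\to\mathbb R$ be continuous, with $G\ge 0$. Let $Z\subseteq G^{-1}(0)$ be a compact set on which $f$ has the constant value $\zeta$. The *spectral gap* is
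$$\mathfrak S=\inf\{\zeta-f(x): G(x)=0,\ x\notin Z,\ f(x)\le\zeta\}\in[0,\infty].$$

A *class of gradient flow lines* assigns to each nondegenerate closed interval $I\subseteq\mathbb R$ a set $\Gamma(I)\subseteq C^0(I,M)$. The class is closed under restriction and translation, and each $\gamma\in\Gamma(I)$ satisfies
$$f\circ\gamma\in C^1(I),\qquad (f\circ\gamma)'=G\circ\gamma .$$
The energy of $\gamma$ is $E(\gamma)=\int_I G\circ\gamma$. Fix $E_0\ge0$. For a half-line $I=[a,\infty)$, put
$$\mathcal M(I)=\{\gamma\in\Gamma(I): E(\gamma)\le E_0,\ \gamma(\infty)=\lim_{s\to\infty}\gamma(s)\text{ exists and lies in }Z\}.$$

Fix $I=[a,\infty)$ and $I_1=[b,\infty)$ with $b\ge a$. The two hypotheses are as follows.

**(A1)** Every sequence in $\Gamma(I)$ with energies at most $E_0$ has a subsequence converging locally uniformly on $I_1$ to an element of $\Gamma(I_1)$.

**(A2)** Every $z\in Z$ has an open neighbourhood $U$, carrying a metric $d$ whose topology is coarser than that of $\rho$, with the following property. Suppose that $\gamma_n\in\mathcal M(I)$, that $s_n\to\infty$, that $\gamma_n([s_n,\infty])\subseteq U$, and that $\gamma_n(s_n)$ converges to a point of $Z\cap U$. Then $d(\gamma_n(s_n),\gamma_n(\infty))\to0$.

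Convergence in $M$ always refers to $\rho$.

**Theorem 1.** *Assume $E_0<\mathfrak S$, (A1) and (A2). Then every sequence in $\mathcal M(I)$ has a subsequence converging uniformly on $I_1$ to an element of $\mathcal M(I_1)$.*

The case $b=a$ is the main theorem of [St], Theorem A. The general case is [St, Theorem 2.12]. For curves with limits, uniform convergence is convergence in $C^0([b,\infty],M)$, so it depends only on the topology of $M$.

### 1.2 The decay theorem

Let $(W,\omega)$ be a symplectic manifold with an auxiliary Riemannian metric, and let $S^1=\mathbb R/\mathbb Z$. Let $H\in C^\infty(S^1\times W)$ have Hamiltonian vector field $X_t$ and flow $\phi_t$, which need not be complete. Write $\phi=\phi_1$. Let $(J_t)_{t\in S^1}$ be a smooth family of $\omega$-compatible almost complex structures. Floer's equation is
$$\partial_su+J_t(u)\bigl(\partial_tu-X_t(u)\bigr)=0.\tag{F}$$
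We write $u_s=u(s,\cdot)$. For a smooth loop $x$ in $W$, put
$$\delta(x)=\int_0^1|\dot x-X_t(x)|\,dt .$$
The function $\delta$ is $C^1$-continuous and vanishes exactly on the 1-periodic orbits.

**Theorem 2.** *Let $N\subseteq W$ be a submanifold consisting of fixed points of $\phi$. Let $p\in N$ satisfy $T_pN=\ker(d\phi_p-\mathrm{id})$, and put $x_0(t)=\phi_t(p)$. There are a $C^2$-open neighbourhood $\mathcal U\subseteq C^\infty(S^1,W)$ of $x_0$ and constants $B,C>0$ with the following property. Every smooth solution $u\colon[s_0,\infty)\times S^1\to W$ of (F) with $u_s\in\mathcal U$ for all $s\ge s_0$ satisfies*
$$|\partial_su(s,t)|\le C\,\delta(u_{s_0})^{1/2}\,e^{-B(s-s_0)}\qquad(s\ge s_0,\ t\in S^1).$$

The second main result of [St], Theorem C, asserts the bound $\Xi(u_{s_0})e^{-B(s-s_0)}$ on some $C^\infty$-neighbourhood of $x_0$. There $\Xi$ is some $C^\infty$-continuous function vanishing on the orbits through $N$. That theorem follows from Theorem 2 with $\Xi=C\delta^{1/2}$.

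Theorem 2 also drops the following hypotheses of [St]:

- that $W$ is symplectically aspherical and $H$ is autonomous;
- that $N$ is compact;
- that $u_s$ is already known to converge;
- that the orbits have minimal period one. Removing this was suggested in [St, Remark 4.1].

### 1.3 Previous proofs and what is new

The only earlier proofs of these two statements that I know are those in [St].

**Compactness.** The proof in [St] extends an argument of Albers and Hein [AH, Theorem 3.7]. It has five lemmas and five arguments by contradiction. It first analyses the limit set of a single flow line by summing energy over disjoint intervals. It then finds an action threshold for each neighbourhood of $Z$, and then a uniform entry time. It ends with a separation argument and a last-crossing argument.

We keep the last-crossing argument, which is from [St, Lemma 2.10]. Everything leading up to it is replaced by Lemma 3 below. The point is that the mean value theorem produces an almost critical point *earlier* than any given late time. This is the usual way of making a Palais–Smale sequence. Monotonicity of $f$ then controls the whole tail at once.

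**Decay.** The proof in [St] occupies Section 5 and Appendix A of that paper and builds on Bourgeois and Oancea [BO]. It uses equivariant coordinates, the Hodge decomposition of the asymptotic operator, and three derivatives of a family of operators. With these it proves a second-order differential inequality for the cylinder together with its first two $s$-derivatives. It then converts $s$-derivatives into $t$-derivatives.

We use none of this. We follow instead the known principle that an isoperimetric inequality gives exponential decay of energy. For clean Lagrangian intersections that inequality is due to Poźniak [P, Lemma 3.4.5]. Lemma 4 is its fixed-point version, which we prove directly by Taylor expansion, without a symplectic normal form.

The treatments of holomorphic strips in [Si, §2.3] and [Sc, §3] pass from energy to pointwise bounds by the elliptic mean value inequality. That inequality needs a margin in $s$, whereas Theorem 2 must hold up to $s=s_0$. We use instead the observation that, for a solution of (F), membership in a $C^2$-neighbourhood already bounds the second derivatives. Turning an integral bound into a pointwise one by means of a derivative bound is a device used by Albers and Frauenfelder [AF, §3] for nondegenerate critical points. The resulting proof needs no operator theory and no elliptic estimate.

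## 2. Proof of Theorem 1

For $\gamma\in\mathcal M(I)$, the function $f\circ\gamma$ is nondecreasing, tends to $\zeta$, and has total increase $E(\gamma)$. So it takes values in $[\zeta-E_0,\zeta]$. Since $E_0<\mathfrak S$,
$$G(y)=0\ \text{ and }\ f(y)\in[\zeta-E_0,\zeta]\quad\Longrightarrow\quad y\in Z.\tag{1}$$

**Lemma 3.** *If $\gamma_n\in\mathcal M(I)$ and $s_n\to\infty$, then a subsequence of $\gamma_n(s_n)$ converges to a point of $Z$.*

*Proof.* We may assume $s_n>b$. The mean value theorem for $f\circ\gamma_n$ gives $t_n\in[b,s_n]$ with
$$G(\gamma_n(t_n))\le \frac{E_0}{s_n-b}\longrightarrow0 .$$
Apply (A1) to the translates $\gamma_n(\cdot+t_n-b)|_I$ and $\gamma_n(\cdot+s_n-b)|_I$. Along a subsequence, $\gamma_n(t_n)$ converges to a point $y$, and $\gamma_n(\cdot+s_n-b)$ converges on $I_1$ to a flow line $\eta$.

We have $G(y)=0$, so $y\in Z$ by (1), and hence $f(\gamma_n(t_n))\to\zeta$. Since $t_n\le s_n$, monotonicity gives $f\circ\eta\equiv\zeta$. Therefore $G\circ\eta=(f\circ\eta)'=0$. By (1), $\lim\gamma_n(s_n)=\eta(b)$ lies in $Z$. ∎

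*Proof of Theorem 1.* Let $\gamma_n\in\mathcal M(I)$. By (A1) and compactness of $Z$, we may assume that $\gamma_n\to\gamma\in\Gamma(I_1)$ locally uniformly on $I_1$ and that $\gamma_n(\infty)\to z\in Z$. Take $U$ and $d$ for $z$ from (A2). Let $r>0$ be any radius for which the closed $\rho$-ball about $z$ lies in $U$. We claim that there is $T\ge b$ with
$$\rho(\gamma_n(s),z)<r\qquad\text{for all } n\ge T,\ s\ge T.\tag{2}$$

Suppose not. Then along a subsequence $\rho(\gamma_n(\cdot),z)$ is at least $r$ at times tending to infinity, while $\rho(\gamma_n(\infty),z)<r$. Let $s_n$ be the last time at which it equals $r$. Then $s_n\to\infty$ and $\gamma_n([s_n,\infty])\subseteq U$. By Lemma 3 we may assume $\gamma_n(s_n)\to z'\in Z$. We have $\rho(z',z)=r$, so $z'\in U$ and $z'\neq z$. But $\rho$-convergence in $U$ implies $d$-convergence, so (A2) gives
$$d(z',z)=\lim_{n\to\infty} d(\gamma_n(s_n),\gamma_n(\infty))=0 .$$
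This contradiction proves (2).

Letting $n\to\infty$ in (2) gives $\rho(\gamma(s),z)\le r$ for $s\ge T$. Together with uniform convergence on $[b,T]$, this gives
$$\limsup_{n\to\infty}\ \sup_{s\in I_1}\rho(\gamma_n(s),\gamma(s))\le2r .$$
Since $r$ can be arbitrarily small, $\gamma(\infty)=z$ and $\gamma_n\to\gamma$ uniformly. Finally, $E(\gamma)=\zeta-f(\gamma(b))\le E_0$. ∎

**Remark.** Hypothesis (A2) is also necessary for the conclusion. If $\gamma_n\to\gamma\in\mathcal M(I_1)$ uniformly and $s_n\to\infty$, then $\gamma_n(s_n)$ and $\gamma_n(\infty)$ both tend to $\gamma(\infty)$. Applying this to subsequences shows that the conclusion of Theorem 1 implies (A2) with $U=M$ and $d=\rho$.

## 3. Proof of Theorem 2

### 3.1 The local action

Identify a neighbourhood of $p$ with an open Euclidean ball $\Omega$ centred at $p=0$, so that $N\cap\Omega=L\cap\Omega$ for a linear subspace $L$. Write $\omega=d\lambda$ on $\Omega$. Norms in this chart are Euclidean.

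Since $\ker(d\phi_0-\mathrm{id})=L$, there is $\kappa>0$ with $|(d\phi_0-\mathrm{id})w|\ge2\kappa|w|$ for all $w\in L^\perp$. Choose a closed ball $D\subset\Omega$ centred at $0$ so small that:

- $\phi_t$ is defined near $D$ for $0\le t\le1$;
- $\phi(D)\subset\Omega$;
- $\|d\phi_z-d\phi_0\|\le\kappa$ for $z\in D$.

Write $z\in D$ as $z=q+w$ with $q\in L\cap D$ and $w\in L^\perp$. Since $\phi(q)=q$,
$$|\phi(z)-z|=\Bigl|\int_0^1(d\phi_{q+\tau w}-\mathrm{id})w\,d\tau\Bigr|\ge\kappa|w|.\tag{3}$$

As $\phi$ preserves $\omega$, there is a smooth function $F$ on $D$ with
$$dF=\phi^*\lambda-\lambda,\qquad F(0)=0 .$$
It vanishes on $L\cap D$, because $\phi$ is the identity there.

Call a smooth path $y\colon[0,1]\to D$ *twisted* if $y(0)=\phi(y(1))$. Define its action and length by
$$A(y)=\int_0^1y^*\lambda+F(y(1)),\qquad \ell(y)=\int_0^1|\dot y|\,dt .$$

**Lemma 4.** *There is $K>0$ such that $|A(y)|\le K\ell(y)^2$ for all twisted paths $y$.*

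*Proof.* Put $\ell=\ell(y)$ and write $y(1)=z=q+w$ as above. By (3), $\kappa|w|\le|y(0)-y(1)|\le\ell$. So the whole path lies within $(1+\kappa^{-1})\ell$ of $q$. Replacing $\lambda$ by the constant form $\lambda_q$, and then expanding $\phi$ at $q$, gives
$$\int_0^1y^*\lambda=\lambda_q\bigl(z-\phi(z)\bigr)+O(\ell^2)=\lambda_q(w-d\phi_qw)+O(\ell^2).$$
Since $F(q)=0$ and $\phi(q)=q$, we also have
$$F(z)=dF_q(w)+O(\ell^2)=\lambda_q(d\phi_qw-w)+O(\ell^2).$$
Add the two equations. The implied constants depend only on $\kappa$ and on bounds over $D$ for $\lambda$, $\phi$, $F$ and their derivatives. ∎

### 3.2 Straightening the equation

Let $\mathcal U$ be the set of smooth loops of the form $x(t)=\phi_t(y(t))$, $0\le t\le1$, where
$$y([0,1])\subset\operatorname{int}D,\qquad |\dot y|<1,\qquad|\ddot y|<1 .$$
The map $(t,z)\mapsto(t,\phi_t(z))$ is a diffeomorphism of $[0,1]\times\operatorname{int}D$ onto an open subset of $[0,1]\times W$. Hence $\mathcal U$ is $C^2$-open. It contains $x_0$, for which $y\equiv0$. Each such path $y$ is twisted, because $x(0)=x(1)$.

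Let $u$ be as in Theorem 2. Write $u(s,t)=\phi_t(v(s,t))$, and put $v_s=v(s,\cdot)$ and $\xi=\partial_tv$. Then
$$\partial_su=d\phi_t(\partial_sv),\qquad \partial_tu-X_t(u)=d\phi_t(\xi).\tag{4}$$
So (F) becomes
$$\partial_sv=-\hat J_t(v)\,\xi,\qquad\text{where }\hat J_t=\phi_t^*J_t .\tag{5}$$
The structures $\hat J_t$ are $\omega$-compatible and smooth on the compact set $[0,1]\times D$. Thus there is $c>0$ with $\omega(w,\hat J_tw)\ge c|w|^2$ for all tangent vectors $w$ over $D$ and all $t$. All constants below are independent of $u$ and $s_0$.

### 3.3 Decay of the energy

Integrate the identity
$$\partial_s\bigl(\lambda(\partial_tv)\bigr)=\omega(\partial_sv,\partial_tv)+\partial_t\bigl(\lambda(\partial_sv)\bigr)$$
over $t\in[0,1]$. Since $v(s,0)=\phi(v(s,1))$, the last term contributes
$$(\lambda-\phi^*\lambda)(\partial_sv(s,1))=-\tfrac{d}{ds}F(v(s,1)).$$
Put $g(s)=-A(v_s)$ and $\mu=c/K$. By (5), the Cauchy–Schwarz inequality and Lemma 4,
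$$-g'(s)=\int_0^1\omega(\xi,\hat J_t\xi)\,dt\ \ge\ c\int_0^1|\xi|^2dt\ \ge\ c\,\ell(v_s)^2\ \ge\ \mu|g(s)|.\tag{6}$$

The function $g$ is bounded, since $|g(s)|\le K\ell(v_s)^2\le K$. If $g(s_1)<0$ for some $s_1$, then (6) would give $g'\le-\mu|g(s_1)|$ on $[s_1,\infty)$, contradicting boundedness. So $g\ge0$, and (6) gives $g'\le-\mu g$. Integrating (6) now yields
$$c\int_s^\infty\!\!\int_0^1|\xi|^2\ \le\ g(s)\ \le\ g(s_0)e^{-\mu(s-s_0)}\ \le\ K\ell(v_{s_0})^2e^{-\mu(s-s_0)}.\tag{7}$$

### 3.4 The pointwise bound

By the definition of $\mathcal U$, we have $|\xi|<1$ and $|\partial_t\xi|<1$. By (5),
$$\partial_s\xi=-\partial_t\bigl(\hat J_t(v)\xi\bigr),$$
and the right side involves only $\xi$, $\partial_t\xi$, $\hat J$ and the first derivatives of $\hat J$. So both partial derivatives of $\xi$ are bounded by a constant $\Lambda\ge1$.

Fix $(s,t)\in[s_0,\infty)\times[0,1]$ and put $h=|\xi(s,t)|<1$. The half-strip $[s,\infty)\times[0,1]$ contains a square of side $h/(4\Lambda)$ with a vertex at $(s,t)$. On this square $|\xi|\ge h/2$. Hence (7) gives
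$$\frac{c\,h^4}{64\Lambda^2}\le K\ell(v_{s_0})^2e^{-\mu(s-s_0)} .$$
By (4), (5) and compactness of $[0,1]\times D$, there is a constant $C'$ with $|\partial_su(s,t)|\le C'h$ and $\ell(v_{s_0})\le C'\delta(u_{s_0})$. Taking fourth roots proves Theorem 2 with $B=\mu/4$. ∎

## 4. Consequences for Floer cylinders

Suppose now that $N$ is compact and connected, and that $T_pN=\ker(d\phi_p-\mathrm{id})$ for every $p\in N$. Let $\mathcal N$ be the set of orbits starting on $N$. The two corollaries drawn from the decay theorem in [St, §4.1] follow as they do there, now without the restriction on the period.

**A uniform rate.** Finitely many of the sets $\mathcal U$ cover the compact set $\mathcal N$. Taking the least $B$ and the largest $C$ gives constants that work for every $x_0\in\mathcal N$.

**Hypothesis (A2).** Let $M$ be the space of smooth loops with the $C^\infty$-topology. We take contractible loops if $\omega$ is aspherical, and all loops if $\omega$ is exact. Assume $Z=\mathcal N\subseteq M$. Let $f$ be the Hamiltonian action, $G$ the squared $L^2$-norm of its gradient, and $\Gamma$ a class of solutions of (F).

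Take $U=\mathcal U\cap M$ and let $d$ be the $C^0$-distance. If $u\in\mathcal M(I)$ stays in $U$ on $[s,\infty]$, then Theorem 2 with initial time $s$ gives
$$d(u_s,u_\infty)\le\sup_t\int_s^\infty|\partial_su(\sigma,t)|\,d\sigma\le \frac CB\,\delta(u_s)^{1/2}.$$
The function $\delta$ tends to zero along any sequence of loops converging to a point of $\mathcal N$. So (A2) holds for every $E_0$ and every $I$, and Theorem 1 applies whenever (A1) holds and $E_0<\mathfrak S$.

## References

[AF] P. Albers and U. Frauenfelder, *Exponential decay for sc-gradient flow lines*, arXiv:1302.3162.

[AH] P. Albers and D. Hein, *Cuplength estimates in Morse cohomology*, arXiv:1310.5080.

[BO] F. Bourgeois and A. Oancea, *Symplectic homology, autonomous Hamiltonians, and Morse–Bott moduli spaces*, Duke Math. J. 146 (2009).

[P] M. Poźniak, *Floer homology, Novikov rings and clean intersections*, in: Northern California Symplectic Geometry Seminar, Amer. Math. Soc. Transl. Ser. 2, vol. 196, 1999.

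[Sc] F. Schmäschke, *Floer homology of Lagrangians in clean intersection*, arXiv:1606.05327.

[Si] T. Simčević, *A Hardy space approach to Lagrangian Floer gluing*, arXiv:1410.5998.

[St] T. Stalljohann, *Compactness of moduli spaces of gradient flow lines in the uniform topology*, arXiv preprint, April 2026.
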